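\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[$c_1$-cohomological rigidity]
{$c_1$-cohomological rigidity of toric Fano manifolds of Picard number three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
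Let $X$ and $Y$ be smooth toric Fano varieties of Picard number three and of any dimension.
We prove that every graded isomorphism between their integral cohomology rings which preserves the first Chern class is induced by a toric isomorphism.
This settles the $c_1$-cohomological rigidity conjecture of Cho, Lee, Masuda and Park in Picard number three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are complex. A \emph{toric Fano manifold} is a smooth projective toric variety $X$ with $c_1(X)$ ample. Its Picard number is $\rho(X)$. A \emph{$c_1$-isomorphism} is a graded ring isomorphism $\Phi:H^*(X,\Z)\to H^*(Y,\Z)$ with $\Phi(c_1(X))=c_1(Y)$.

Cho, Lee, Masuda and Park conjectured that two toric Fano manifolds related by a $c_1$-isomorphism are isomorphic \cite[Conjecture 1.4]{CLMP1}. They proved this for $\rho=2$ in \cite{CLMP2}, where every variety concerned is a projective bundle over a projective space. For $\rho=3$ there may be small contractions and no bundle structure at all. Our main result treats this case, and it also realizes the given ring isomorphism.

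\begin{theorem}\label{main}
Let $X$ and $Y$ be toric Fano manifolds with $\rho(X)\le 3$. Then every $c_1$-isomorphism $H^*(X,\Z)\to H^*(Y,\Z)$ is induced by a toric isomorphism $Y\to X$.
\end{theorem}

\begin{corollary}\label{cor}
Let $X$ be a toric Fano manifold with $\rho(X)\le 3$. Then $\Aut(X)/\Aut^0(X)$ is isomorphic to the group of graded ring automorphisms of $H^*(X,\Z)$ fixing $c_1(X)$.
\end{corollary}

The main difficulty is that a $c_1$-isomorphism is not known in advance to respect the Mori cones. The next result, valid for every Picard number, describes how this could fail.

\begin{theorem}\label{thm-hidden}
Identify the cohomology rings of two toric Fano manifolds $X,Y$ by a $c_1$-isomorphism. Let $\lambda$ be the primitive generator of an extremal ray of $\NE(X)$, and suppose $\lambda\notin\NE(Y)$. Then:
\begin{itemize}
\item[(1)] For some $k\ge1$, exactly $k+1$ invariant prime divisors of $X$ have degree $1$ on $\lambda$, exactly $k$ have degree $-1$, and the others have degree $0$.
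\item[(2)] None of the $k$ divisors of degree $-1$ has the class of an invariant prime divisor of $Y$.
\end{itemize}
\end{theorem}

The contraction of such a ray is semismall, so the hard Lefschetz theorem does not detect it. We compare two such rays, one on each variety, by the Hodge--Riemann relations. Their exceptional loci satisfy a Cauchy--Schwarz inequality, which integrality turns into an orthogonality relation (Lemma \ref{lem-cross}). For $\rho=3$ and dimension at least three, this forces the two nef cones to share a nonzero class which is not big. That class gives a common projective bundle structure, possibly after a flip or a blow-down, from which we read off the Pontryagin classes.

\begin{remark}
Integer coefficients are necessary. The surfaces $\mathbb F_1$ and $\PP^1\times\PP^1$ have isomorphic rational cohomology rings, compatibly with all Chern classes (see \cite[Section 1]{Cho}).
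\end{remark}

\medskip
\noindent{\bf Comparison with earlier work.}
Besides the case $\rho=2$, the conjecture is known for Fano Bott manifolds \cite{CLMP1}, and in dimension $n$ when $n\le4$ or $\rho\ge 2n-2$ \cite{HKM}. Y.~Cho recently proved that a ring isomorphism preserving the whole \emph{Todd class} is induced by a toric isomorphism \cite{Cho}. We use his theorem as the last step. What we prove is that for $\rho=3$ the ring and $c_1$ already determine the Todd class. Detecting extremal rays by the failure of hard Lefschetz, as in Theorem \ref{thm-hidden}(1), is an idea of Wi\'sniewski \cite{Wis}. We also rely on Batyrev's classification \cite{Bat}, on de Cataldo and Migliorini's Hodge theory of semismall maps \cite{dCM}, and on Choi and Park's rigidity theorem for $\rho=2$ \cite{CP}.

We do not prove the conjecture for $\rho\ge4$. A first step would be to answer the following.

\begin{question}
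Does every $c_1$-isomorphism between toric Fano manifolds preserve the nef cones?
\end{question}

\section{Preliminaries}

\noindent{\bf Notation and standard facts.}
We refer to \cite{CLS} for toric geometry. Let $X$ be a toric Fano manifold of dimension $n$. Put $\Lambda=H^2(X,\Z)$ and $R=\Sym\Lambda$, with $\Lambda$ in degree one. We view $R$ as a ring of functions on $H_2(X,\Z)$, so $D(\lambda)$ is an intersection number. The classes $D_i\in\Lambda$ of the invariant prime divisors are the \emph{toric classes}. Their sum is $c_1$.

A set $\sigma$ of indices is a \emph{face} if it spans a cone of the fan. A minimal non-face is a \emph{primitive collection}. Put $D_\sigma=\prod_{i\in\sigma}D_i$. We use the following facts.

\begin{itemize}
\item[(F1)] $H^*(X,\Z)=R/I$ is torsion free, and $I$ is generated by the $D_Q$ with $Q$ a primitive collection. These generators are minimal, also over $\Q$, because the Stanley--Reisner ring is Cohen--Macaulay.
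\item[(F2)] For a face $\sigma$, the corresponding invariant subvariety has cohomology ring $R/(I:D_\sigma)$. The ideal $I:D_\sigma$ is generated by the $D_\tau$ such that $\tau\cap\sigma=\emptyset$ and $\tau\cup\sigma$ is not a face.
\item[(F3)] The toric classes outside a maximal face form a basis of $\Lambda$. In particular toric classes are primitive. The number $\deg D:=D\cdot c_1^{n-1}$ is positive for $D\neq0$ effective, and nef classes are effective.
\item[(F4)] If $\{i: D_i(\lambda)<0\}$ is a face, then $\lambda\in\NE(X)$.
\end{itemize}
As these cohomology rings are torsion free, equalities between their ideals may be checked over $\Q$. We do so without changing notation.

By a \emph{ray} of $X$ we mean the primitive generator $\lambda$ of an extremal ray of $\NE(X)$. Its \emph{wall} is the facet $\Nef(X)\cap\lambda^\perp$, and its \emph{open wall} is the relative interior of that facet. Put
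$$P=\{i:D_i(\lambda)>0\},\quad N=\{i:D_i(\lambda)<0\},\quad p=|P|,\quad l=|N|.$$
We call $p$ the \emph{size} of $\lambda$, and say that $\lambda$ is of \emph{fibre type} if $N=\emptyset$. By Reid \cite{Re}, $P$ is a primitive collection, $D_i(\lambda)=1$ on $P$, and $N$ is a face. Moreover, if $\tau\cap P=\emptyset$ and $N\cup\tau$ is a face, then so is $N\cup\tau\cup(P\setminus\{i\})$ for each $i\in P$. Since $X$ is Fano,
\begin{equation}\label{eq-fano}
l\le\sum_{j\in N}|D_j(\lambda)|=p-c_1(\lambda)\le p-1 .
\end{equation}

Let $S=\Sym(\Lambda\cap\lambda^\perp)$ and choose $\xi\in\Lambda$ with $\xi(\lambda)=1$, so that $R=S[\xi]$. Let $J\subset S$ be generated by the $D_\tau$ such that $\tau\cap(P\cup N)=\emptyset$ and $N\cup\tau$ is not a face. By (F2), $I:D_N=(J,D_P)$, and $D_P$ is monic of degree $p$ in $\xi$. Hence:

\begin{itemize}
\item[(R1)] $D_NJ\subset I\subset(J,D_P)$, and every element of $I$ of $\xi$-degree less than $p$ lies in $JR$.
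\item[(R2)] The top degree of $S/J$ is $m=n-l-p+1$. For $g\in S_m$ and $f\in R_{p-1}$ we have $\int_X D_N\,g\,f=f(\lambda)\int_X D_N\,g\,\xi^{p-1}$.
\item[(R3)] $D_Q(\lambda)=0$ for every primitive collection $Q\ne P$, since $Q\not\subset P\cup N$.
\end{itemize}
If $\lambda$ is of fibre type, then $X$ is a $\PP^{p-1}$-bundle over a toric manifold with cohomology ring $S/J$, whose toric classes are the $D_i$ with $i\notin P$.

We quote three theorems.

\begin{theorem}[{\cite[Theorem B]{Cho}}]\label{thm-cho}
A graded isomorphism between the integral cohomology rings of two toric Fano manifolds which preserves the Todd classes is induced by a toric isomorphism.
\end{theorem}

\begin{theorem}[\cite{CP}]\label{thm-cp}
A graded isomorphism between the integral cohomology rings of two smooth complete toric varieties of Picard number at most two is induced by a diffeomorphism. In particular it preserves the Pontryagin classes.
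\end{theorem}

\begin{theorem}[{\cite[Theorem 2.3.1]{dCM}}]\label{thm-dcm}
Let $L$ be the pullback of an ample class under a semismall morphism from a projective manifold. Then $L$ satisfies the hard Lefschetz theorem and the Hodge--Riemann relations.
\end{theorem}

\section{Hidden rays and proof of Theorem \ref{thm-hidden}}

From now on we identify the cohomology rings of $X$ and $Y$ by a $c_1$-isomorphism. Thus $n,\Lambda,R,I,c_1$ and $\deg$ are the same for both. Objects attached to $Y$ carry a prime, and all statements also hold with $X$ and $Y$ exchanged. In this section the Picard number is arbitrary.

The total Pontryagin class of $X$ is $\prod(1+D_i^2)$. So $X$ and $Y$ have the same Pontryagin classes if and only if
$$\delta_s:=\sum_i D_i^{2s}-\sum_j (D'_j)^{2s}\in I\qquad\text{for all } s\ge1.$$

\begin{definition}
A class is \emph{shared} if it is a toric class of both $X$ and $Y$. A ray of $X$ is \emph{hidden} if it does not lie in $\NE(Y)$. A hidden ray $\mu$ of $Y$ \emph{crosses} a hidden ray $\lambda$ of $X$ if $\mu^\perp$ meets the open wall of $\lambda$.
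\end{definition}

By (F3), a toric class of $X$ which is proportional to one of $Y$ is shared. As $c_1(\lambda)>0$, a ray $\lambda$ is hidden exactly when $\lambda^\perp$ meets $\Amp(Y)$.

\begin{proof}[Proof of Theorem \ref{thm-hidden}]
Take a rational class $L\in\lambda^\perp\cap\Amp(Y)$. The class $D_N$ is nonzero, and $D_NL^{m+1}=0$ by (R1) and (R2). We have $2l\le l+p-1\le n$, so hard Lefschetz on $Y$ gives $D_NL^{n-2l}\neq0$. Hence $m\ge n-2l$, that is, $l\ge p-1$. Now \eqref{eq-fano} gives (1), with $k=l$ and $m=n-2k$.

Suppose $j\in N$ and $D_j$ is the class of an invariant prime divisor $E\subset Y$. Restriction to $E$ is surjective in cohomology, so pushforward from $E$ is injective. Therefore $D_{N\setminus\{j\}}|_E\in H^{2k-2}(E)$ is nonzero and is killed by $L^{m+1}$. Since $m+1=\dim E-2(k-1)$, this contradicts hard Lefschetz on $E$.
\end{proof}

In particular a hidden ray has $c_1(\lambda)=1$ and is not of fibre type.

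\begin{lemma}\label{lem-signs}
Let $\lambda$ be a hidden ray of $X$ of size $p$.
\begin{itemize}
\item[(1)] Each of the sets $\{j:D'_j(\lambda)>0\}$ and $\{j:D'_j(\lambda)<0\}$ contains a primitive collection of $Y$.
\item[(2)] A primitive collection $Q$ of $Y$ with $D'_Q(\lambda)\neq0$ has $|Q|\ge p$.
\end{itemize}
\end{lemma}

\begin{proof}
Neither $\lambda$ nor $-\lambda$ lies in $\NE(Y)$, so (1) follows from (F4). Part (2) follows from (R1), as $JR$ vanishes at $\lambda$.
\end{proof}

\begin{lemma}\label{lem-exit}
Suppose $\Nef(Y)\not\subset\Nef(X)$ and no hidden ray of $Y$ crosses one of $X$. Then the open wall of some hidden ray of $X$ is contained in $\Amp(Y)$.
\end{lemma}

\begin{proof}
Join a general point near $c_1$ to a point of $\Amp(Y)\setminus\Nef(X)$. The segment leaves $\Nef(X)$ through the open wall of a ray $\lambda$, which is then hidden. If that open wall were not contained in $\Amp(Y)$, some ray $\mu$ of $Y$ would vanish at one of its points and be positive at another. Then $\mu$ would change sign on it, so $\mu$ would be hidden and would cross $\lambda$.
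\end{proof}

\begin{lemma}\label{lem-cross}
Let $\mu$ cross $\lambda$, and suppose both have size $k+1$. Let $N$ and $N'$ be their sets of negative indices on $X$ and $Y$ respectively. Then $D_N(\mu)=0$ and $D'_{N'}(\lambda)=0$.
\end{lemma}

\begin{proof}
Put $Z=D_N$, $Z'=D'_{N'}$ and $m=n-2k$. Take a rational class $L\in\mu^\perp$ in the open wall of $\lambda$. The contraction of $\lambda$ has an exceptional locus of codimension $k$, with fibres $\PP^k$. It is therefore semismall, and Theorem \ref{thm-dcm} applies to $L$.

By (R1) and (R2), applied on $X$ and on $Y$, both $Z$ and $Z'$ are killed by $L^{m+1}$. So the form $B(\alpha,\beta)=(-1)^k\int L^m\alpha\beta$ is positive definite on their span. Also by (R2), there are numbers $\varphi,\varphi'$ with
$$\int L^mZf=\varphi f(\lambda),\qquad \int L^mZ'f=\varphi' f(\mu)\qquad(f\in R_k).$$
Since $Z(\lambda)=Z'(\mu)=(-1)^k$, we get $B(Z,Z)=\varphi>0$, $B(Z',Z')=\varphi'>0$, and
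$$(-1)^kB(Z,Z')=\varphi Z'(\lambda)=\varphi' Z(\mu).$$
The classes $Z,Z'$ are not proportional, because $\lambda,\mu$ are not. The strict Cauchy--Schwarz inequality gives $0\le Z'(\lambda)Z(\mu)<1$. This number is an integer, hence zero. By the last display both factors vanish.
\end{proof}

\begin{lemma}\label{lem-common}
Let $\lambda$ be a ray of both $X$ and $Y$. Then $p=p'$, $l=l'$, $J=J'$ and $D_P\equiv D'_{P'} \pmod{JR}$. Moreover $D'_{N'}-\kappa D_N\in I\cap JR$ for some $\kappa\in\Q^*$.
\end{lemma}

\begin{proof}
The element $D'_{P'}\in I$ is monic in $\xi$, so $p'\ge p$ by (R1). By symmetry $p=p'$. For $g\in J'$, the element $gD'_{N'}\in I$ has $\xi$-degree at most $l'<p$. It lies in $JR$, and its leading coefficient shows $g\in J$. Hence $J=J'$ by symmetry. Applying (R1) to $D_P-D'_{P'}$ gives the congruence.

It follows that $I:D_N=I:D'_{N'}$. By Poincar\'e duality, classes with the same annihilator generate the same ideal over $\Q$. So $l=l'$ and $D'_{N'}-\kappa D_N\in I$ for some $\kappa\in\Q^*$. Apply (R1) once more.
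\end{proof}

We shall combine this with Newton's identities in the following form. If $\prod_{i=1}^r(\xi+\alpha_i)=\prod_{i=1}^r(\xi+\alpha'_i)$ in a polynomial ring $H[\xi]$, with $\alpha_i,\alpha'_i\in H$, then the two lists of factors have the same power sums.

\section{Three primitive collections}

Assume from now on that $\rho=3$. By \cite[Theorem 5.7]{Bat}, $X$ has three or five primitive collections. By (F1), $Y$ has the same number.

In this section that number is three. The collections $P_1,P_2,P_3$ then partition the indices, and $X$ is a tower of projective bundles \cite[Sections 4 and 5]{Bat}. Its rays $\lambda_1,\lambda_2,\lambda_3$ form a lattice basis. In the dual basis $h_1,h_2,h_3$, suitably ordered, each toric class in $P_i$ has the form
\begin{equation}\label{eq-bott}
h_i-\sum_{j<i}a_jh_j,\qquad a_j\in\Z_{\ge0}.
\end{equation}
Thus $\lambda_3$ is of fibre type.

\begin{lemma}\label{lem-nonbig}
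A nonzero nef class $h$ which is not big is killed by a ray of fibre type. If $h$ spans an edge of the nef cone, it is a multiple of a toric class.
\end{lemma}

\begin{proof}
As $h$ lies on the boundary of the effective cone, it is killed by a nonzero class $\sum e_i\lambda_i$ which is nonnegative on all toric classes. Here $e_i\ge0$. Take the largest $i$ with $e_i>0$. Then $h(\lambda_i)=0$, and \eqref{eq-bott} shows that $\lambda_i$ is of fibre type. The wall of $\lambda_i$ is the nef cone of the base of its contraction. That base is a split projective bundle over a projective space, and both edges of its nef cone are spanned by toric classes.
\end{proof}

\begin{lemma}\label{lem-nozero}
A hidden ray $\lambda$ of $X$ kills no toric class of $Y$.
\end{lemma}

\begin{proof}
Let $\lambda$ have size $k+1$, and suppose it kills a toric class $w$ of $Y$. By Lemma \ref{lem-signs}, $\lambda$ is positive on one collection of $Y$ and negative on another, so $w$ belongs to the third. We work modulo $w$. By \eqref{eq-bott}, $\Lambda/\Z w$ has a basis $x,y$ in which the image of $I$ is
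$$\mathfrak a=(x^e,f),\qquad f=\prod_{i=1}^r(y+a_ix).$$
Put $\alpha=x(\lambda)$ and $\beta_i=(y+a_ix)(\lambda)$. Then $\alpha\beta_i<0$ for all $i$.

Let $F$ and $Z$ be the images of $D_P$ and $D_N$, and let $h$ generate the kernel of $\lambda$ in $\Lambda/\Z w$. Over $\Q$ the image of $J$ is $(h^j)$ for some $j\ge1$. We have $F\in\mathfrak a$ over $\Z$, $F(\lambda)=1$ and $Z(\lambda)=\pm1$. Over $\Q$, (R1) gives
$$\mathfrak a\subset(h^j,F),\qquad h^jZ\in\mathfrak a .$$
By Lemma \ref{lem-signs}(2) and $F\in\mathfrak a$, we have $\min(e,r)=k+1$. If $r<e$, then $F=\pm f$. The $\beta_i$ are then all equal to $1$ or all equal to $-1$, so the $a_i$ are equal and we may exchange the roles of the two generators. Thus we may assume $e=k+1\le r$.

Write $\sigma_i$ for the $i$th elementary symmetric function of $\beta_1,\dots,\beta_r$. The $\beta_i$ are nonzero integers of one sign, so $|\sigma_k|\ge\binom rk\ge2$. We reach a contradiction by showing that $\sigma_k$ divides $Z(\lambda)$.

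Suppose $r=k+1$. Take $h=\alpha y-y(\lambda)x$. The elements of $\mathfrak a$ of degree $k+1$ vanishing at $\lambda$ are the rational multiples of $g=\alpha^{k+1}f-f(\lambda)x^{k+1}$, and $h^j$ divides $g$. Since $\partial_yg(\lambda)=\alpha^{k+1}\sigma_k\ne0$, we have $j=1$. So $hZ=\kappa g$ with $\kappa\in\Q$. Let $Z_0\in\Z$ be the coefficient of $y^k$ in $Z$. Comparing coefficients of $y^{k+1}$ gives $\alpha Z_0=\kappa\alpha^{k+1}$. Applying $\partial_y$ at $\lambda$ then gives $Z(\lambda)=Z_0\sigma_k$.

Suppose $r>k+1$. Then $F=\pm x^{k+1}$ and $\alpha=\pm1$. Take $\xi=\alpha x$ and $h=y-y(\lambda)\xi$. Then
$$f=\prod_i(h+\beta_i\xi)\equiv h^{r-k}G \pmod{\xi^{k+1}},\qquad G=\sum_{i=0}^k\sigma_i\,\xi^ih^{k-i}.$$
Hence $j\le r-k$. The element $h^jZ\in\mathfrak a$ is not divisible by $\xi^{k+1}$, so its degree $j+k$ is at least $r$. Thus $j=r-k$ and $Z=Z_0G$. Here $Z_0$ is the coefficient of $h^k$ in $Z$, an integer. Again $Z(\lambda)=Z_0\sigma_k$.
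\end{proof}

\begin{proposition}\label{prop-three}
If $X$ has three primitive collections, then $\delta_s\in I$ for all $s$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem-nozero} and \ref{lem-signs}(2), the size of any hidden ray of $X$ or $Y$ is the least degree of a nonzero element of $I$. By Lemmas \ref{lem-cross} and \ref{lem-nozero}, there are no crossings.

We claim that some $h\in\Nef(X)$ lies in the open wall of a ray $\mu$ of $Y$ of fibre type. This is clear if $\Nef(Y)\subset\Nef(X)$. Otherwise Lemma \ref{lem-exit} gives a hidden ray $\lambda\neq\lambda_3$ whose wall lies in $\Nef(Y)$. Let $h$ span the common edge of the walls of $\lambda$ and $\lambda_3$. Then $h$ is nef on $Y$ and $h^n=0$. By Lemma \ref{lem-nozero} it is not a multiple of a toric class of $Y$. The claim now follows from Lemma \ref{lem-nonbig}.

By Lemma \ref{lem-nonbig} on $X$, the class $h$ is killed by a ray of $X$ of fibre type. That ray is not hidden, so it lies in $\NE(Y)\cap h^\perp$ and equals $\mu$. Apply Lemma \ref{lem-common} to $\mu$. Here $JR\subset I$, so the contributions of $P$ and $P'$ to $\delta_s$ cancel modulo $I$. The other toric classes are those of the two bases, which have Picard number two and the same cohomology ring $S/J$. Their contributions cancel by Theorem \ref{thm-cp}.
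\end{proof}

\section{Five primitive collections}

Now let $X$ and $Y$ have five primitive collections. We recall \cite[Theorem 6.6]{Bat}, written in terms of divisor classes. The indices split into nonempty \emph{blocks} $B_0,\dots,B_4$, of sizes $p_0,\dots,p_4$. The primitive collections are the $B_i\cup B_{i+1}$ for $i\in\Z/5$. Their primitive relations $\gamma_i$ satisfy $\gamma_2=\gamma_1+\gamma_3$ and $\gamma_4=\gamma_0+\gamma_3$. The rays are $\gamma_0,\gamma_1,\gamma_3$, and they form a lattice basis. In the dual basis $a,b,c$, which generates $\Nef(X)$, the toric classes are
$$
\begin{array}{c|c|c|c|c}
B_0&B_1&B_2&B_3&B_4\\ \hline
a& y=a+b-c& z_i=b-r_ia& t_j=c-(s_j+1)a& u=c-b
\end{array}
$$
with integers $r_i,s_j\ge0$ and $r_1=0$. For the three rays we have
$$
\begin{array}{c|c|c}
 &P&N\\ \hline
\gamma_0&B_0\cup B_1&B_3\cup\{i\in B_2:r_i>0\}\\
\gamma_1&B_1\cup B_2&B_4\\
\gamma_3&B_3\cup B_4&B_1
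\end{array}
$$
So $N$ always contains the block opposite to $P$. The class $\gamma_2$ is $1$ on $B_2\cup B_3$ and $0$ on the other blocks. Two toric classes from different blocks are part of a basis of $\Lambda$, by (F3).

A class $e_0\gamma_0+e_1\gamma_1+e_3\gamma_3$ is nonnegative on all toric classes exactly when
$$e_0\ge0,\quad e_1\ge r_ie_0,\quad e_3\ge(s_j+1)e_0,\quad e_1\le e_3\le e_0+e_1 .$$
Hence the nef classes which are not big are the multiples of $a$, together with the multiples of $b$ when all $r_i$ and $s_j$ vanish. In the latter case the relabelling $B_0\leftrightarrow B_2$, $B_3\leftrightarrow B_4$ preserves the description above and exchanges $a$ and $b$.

\begin{lemma}\label{lem-vertex}
If a nonzero class which is not big is nef on both $X$ and $Y$, then $\delta_s\in I$ for all $s$.
\end{lemma}

\begin{proof}
After relabelling we may assume $a=a'$. A general fibre of the contraction defined by $a$ is the projective space with fan generated by $B_2\cup B_3$. Its lines have class $\gamma_2$, and its class is a positive multiple of the last nonzero power $a^\nu$. So $\gamma_2^\perp=\{D: Da^\nu=0\}$, and therefore $\gamma'_2=\gamma_2$.

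Both $(\gamma_1,\gamma_2)$ and $(\gamma'_1,\gamma_2)$ are bases of the lattice $a^\perp$. Hence $\gamma_1'$ is congruent modulo $\Z\gamma_2$ to $\gamma_1$ or to $\gamma_3=\gamma_2-\gamma_1$. The values of $c_1$ on $\gamma'_1,\gamma_1,\gamma_3$ lie strictly between $0$ and $c_1(\gamma_2)$. It follows that $\{\gamma'_1,\gamma'_3\}=\{\gamma_1,\gamma_3\}$.

Apply Lemma \ref{lem-common} to $\lambda=\gamma_1$. Here $D_N=u^{p_4}$ and $J=(a^{p_0},D_{B_3})$. Evaluation at $\lambda$ gives $\kappa=1$. So the ideal
$$I^+=(I\cap JR)+(D_N)$$
is the same for $X$ and $Y$. The ideal $I\cap JR$ is generated by the four generators of $I$ other than $D_P$. Indeed they lie in $JR$, they generate an ideal containing $D_PJ$, and $D_P$ is not a zero divisor modulo $JR$. Thus
$$I^+=(u^{p_4},\ a^{p_0}y^{p_1},\ D_{B_2\cup B_3}).$$
The same formula holds on $Y$, with $B'_1$ and $B'_4$ exchanged if $\lambda=\gamma'_3$.

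The third generator is monic in $b$ over $\Sym(\gamma_2^\perp)=\Z[y,u]$. Hence $I^+\cap\Z[y,u]$ is the ideal $\mathfrak b=(u^{p_4},a^{p_0}y^{p_1})$, and $D_{B_2\cup B_3}\equiv D'_{B'_2\cup B'_3}$ modulo $\mathfrak bR$. Since $a=y+u$, the ring $\Z[y,u]/\mathfrak b$ is the cohomology ring of a split projective bundle over $\PP^{p_4-1}$. The toric classes of this bundle are those of $B_0\cup B_1\cup B_4$, except that $u=0$ is dropped when $p_4=1$. The same holds on $Y$. Theorem \ref{thm-cp} and Newton's identities now give $\delta_s\in I^+$.

Modulo $JR$, the contributions of $P,P'$ and of $N,N'$ to $\delta_s$ cancel, by Lemma \ref{lem-common}. So $\delta_s\equiv\varepsilon \pmod{JR}$ for some $\varepsilon\in S$. We have $I^+\subset(J,D_N)$, and $\pm D_N$ is monic of positive degree in $\xi$. Hence $\varepsilon\in J$. Finally
$$\delta_s\in I^+\cap JR=(I\cap JR)+D_NJR\subset I. \qedhere$$
\end{proof}

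In the next three lemmas we assume the opposite:
\begin{equation}\tag{$*$}
\text{every nonzero class in $\Nef(X)\cap\Nef(Y)$ is big.}
\end{equation}
Then $a\notin\Nef(Y)$ and $a'\notin\Nef(X)$, so both varieties have hidden rays. By Theorem \ref{thm-hidden}(2), a shared class is nonnegative on every hidden ray. So a shared class which is nef on $X$ is nef on $Y$. We record the consequences for a hidden ray $\lambda$ of $X$.
\begin{itemize}
\item[(H1)] Neither $a$ nor any class in $N$ is shared.
\item[(H2)] If $\lambda=\gamma_0$, then all $s_j=0$, all $r_i\le1$, and some $r_i=1$ or else $b$ is not shared. In either case some class in $B_2$ is not shared.
\end{itemize}
Also, by Lemma \ref{lem-signs}, we can list the blocks of $Y$ in cyclic order as $C_0,\dots,C_4$ so that:
\begin{itemize}
\item[(H3)] $\lambda$ is positive on $C_1\cup C_2$ and negative on $C_3\cup C_4$, and both sets have at least $p$ elements.
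\end{itemize}

Let $d$ be the least degree of a nonzero element of $I$. Call a primitive collection \emph{shortest} if it has $d$ elements. The shortest collections of $X$ give a basis of $I_d$, and so do those of $Y$.

\begin{lemma}\label{lem-exists}
Under $(*)$, a hidden ray of one variety crosses a hidden ray of the other.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{lem-exit}, an open wall of $X$ lies in $\Amp(Y)$. Its closure does not contain $a$, so it is the open wall of $\gamma_0$. Thus the integral class $b+c$ is ample on $Y$, and $b+c-(a'+b'+c')$ is nef on $Y$. Likewise $b'+c'-(a+b+c)$ is nef on $X$. Adding degrees gives $\deg(-a-a')\ge0$, which is false.
\end{proof}

\begin{lemma}\label{lem-size}
Under $(*)$, every hidden ray has size $d$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a hidden ray of $X$ of size $p=k+1>d$. By Lemma \ref{lem-signs}(2), every shortest collection of $Y$ contains a class killed by $\lambda$, and so contains $C_0$. Hence $\dim I_d\le2$.

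\emph{Case 1: $\dim I_d=1$.} By unique factorization, the shortest collection $Q$ of $X$ has the same classes, with multiplicities, as that of $Y$. We have $Q\neq P$, and $Q$ avoids $B_0$ and $N$ by (H1). If $\lambda=\gamma_0$, this leaves only $Q=B_1\cup B_2$, against (H2). So $\lambda\in\{\gamma_1,\gamma_3\}$ and $Q=B_2\cup B_3$. As $\lambda\ge0$ on $Q$, the shortest collection of $Y$ is $C_0\cup C_1$.

Let $\lambda=\gamma_1$ and take a class $w$ in $B_3$. It is killed by $\lambda$, so on $Y$ it lies in $C_0$. Computing $I:(D_Q/w)$ by (F2) on both varieties gives
$$(w,\ y^{p_1},\ a^{p_0}u^{p_4})=(w,\ D'_{C_2},\ D'_{C_3\cup C_4}).$$
Here $p_1\le k=p_4$, so on each side the last generator has degree greater than $p_1$. Hence $D'_{C_2}\equiv\pm y^{p_1}\pmod w$. Evaluating at $\lambda$ shows that $C_2$ consists of $p_1$ classes, each with value $1$. Summing over all toric classes of $Y$ and using (H3), we get
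$$1=c_1(\lambda)\le p_2+p_1-p=0,$$
a contradiction. For $\lambda=\gamma_3$, take $w$ in $B_2$. The ideal on the left is then $(w,u^{p_4},a^{p_0}y^{p_1})$ with $p_4\le k=p_1$, and the same argument gives $1\le p_3+p_4-p=0$.

\emph{Case 2: $\dim I_d=2$.} The greatest common divisor of $I_d$ is $D'_{C_0}$. So the two shortest collections of $X$ have a block in common, with the same classes as $C_0$. This block is not $B_0$, and it contains a class killed by $\lambda$. If $\lambda=\gamma_1$, it is $B_3$. Then $B_3\cup B_4$ is shortest although it has at least $k+1$ elements, which is impossible. If $\lambda=\gamma_3$, the block is $B_2$, and $B_1\cup B_2$ gives the same contradiction. So $\lambda=\gamma_0$, and by (H2) the block is $B_4$.

Thus $p_0=p_3=:e$, all $t_j$ are equal to $t=c-a$, and
$$\langle a^e,t^e\rangle=\langle D'_{C_1},D'_{C_4}\rangle .$$
The blocks $C_1,C_4$ are not adjacent, so one of them is $B'_0$, $B'_1$ or $B'_4$, and consists of equal classes. If $e\ge2$, the only $e$th powers of linear forms in this pencil are the multiples of $a^e$ and of $t^e$. Then $a$ or $t$ is shared, against (H1). So $e=1$.

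By (H3) we now have $|C_2|,|C_3|\ge p-1\ge d$. Let $\mu$ be a hidden ray of $Y$. If it had size $d$, its $d-1$ negative indices would include the block opposite to a shortest collection, namely $C_2$ or $C_3$. So $\mu$ has size greater than $d$, and everything proved so far applies to $\mu$. In particular $u'=u$ and $a'=\alpha a+\beta t$ for some $\alpha,\beta\in\Q$.

Modulo $u$ we have $y\equiv a$ and $b\equiv a+t$. Exactly $k-1$ of the $r_i$ equal $1$, and the corresponding $z_i$ are congruent to $t$. Hence $p_2\ge k$, and $I$ is generated modulo $u$ by
$$a^{k+1},\qquad (a+t)^{p_2-k+1}\,t^k,\qquad a^kD_{B_2}.$$
Since $k\ge d\ge2$, the lowest degree of this ideal is $k+1$, and its elements of that degree do not involve the monomial $a^kt$. The same description on $Y$ shows that $(a')^{k+1}$ is such an element. So $\alpha\beta=0$, and $a$ or $t$ is shared. This contradicts (H1).
\end{proof}

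\begin{lemma}\label{lem-surface}
Under $(*)$, we have $n=2$.
\end{lemma}

\begin{proof}
Suppose $n\ge3$. By Lemmas \ref{lem-exists}, \ref{lem-size} and \ref{lem-cross}, there are hidden rays $\lambda$ of $X$ and $\mu$ of $Y$, both of size $d=k+1$, with
$$D_N(\mu)=0,\qquad D'_{N'}(\lambda)=0.$$
Here $P,N,J$ belong to $\lambda$ and $P',N',J'$ belong to $\mu$. These conditions are symmetric in $X$ and $Y$.

Choose a class $w_0$ in $N$ killed by $\mu$. By (H1), $w_0$ divides no product of toric classes of $Y$. Using (H3) for $\mu$, list the blocks of $X$ cyclically as $E_0,\dots,E_4$, with $\mu>0$ on $E_1\cup E_2$ and $\mu<0$ on $E_3\cup E_4$. Then $w_0$ lies in $E_0$. Let $\mathcal Z$ be the set of shortest collections of $X$ disjoint from $E_0$, so that
$$P\in\mathcal Z\subset\{E_1\cup E_2,\ E_2\cup E_3,\ E_3\cup E_4\}.$$
Consider the basis $\{D_Q\}$ of $I_d$. Its members with $Q\in\mathcal Z$ are nonzero at $\mu$, and the others are divisible by $w_0$. By (R3), only $D_P$ is nonzero at $\lambda$.

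\emph{Step 1: $|\mathcal Z|\ge2$.} Suppose $\mathcal Z=\{P\}$. If $Y$ had a shortest collection other than $P'$, its product would vanish at $\mu$ by (R3), and so be divisible by $w_0$. Hence $\dim I_d=1$, and $P,P'$ have the same classes. Then $\lambda-\mu$ kills these classes and also kills $c_1$. For $\lambda=\gamma_0,\gamma_1,\gamma_3$, a curve class killing all classes in $P$ is a multiple of
$$\gamma_2,\qquad\gamma_4,\qquad\gamma_0+(s_1+1)\gamma_2$$
respectively. Since $c_1$ is positive on each of these, $\lambda=\mu$. This is impossible for a hidden ray.

\emph{Step 2: $|\mathcal Z|=3$.} For $Q\in\mathcal Z$, the product $\prod_{i\in Q}D_i/D_i(\mu)$ lies in $I$ and is monic of degree $k+1$ in the variable $\xi'$ attached to $\mu$. By (R1), the difference of two such products lies in $J'R$. Taking its coefficient of $(\xi')^k$ shows that
$$\sum_{i\in Q_1}\frac{D_i}{D_i(\mu)}-\sum_{i\in Q_2}\frac{D_i}{D_i(\mu)}\in J'\qquad(Q_1,Q_2\in\mathcal Z).$$
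For $Q_1\ne Q_2$ this linear form is, up to sign, one of $\omega_1$, $\omega_2$, $\omega_1+\omega_2$, where
$$\omega_1=\sum_{i\in E_1\cup E_3}\frac{D_i}{|D_i(\mu)|},\qquad
\omega_2=\sum_{i\in E_2\cup E_4}\frac{D_i}{|D_i(\mu)|}.$$
These are nonzero, as $\deg\omega_i>0$. So $J'$ contains a nonzero linear form. By the definition of $J'$, it contains a toric class $w'$ of $Y$ whose index, together with $N'$, forms a non-face. Then $w'D'_{N'}\in I_d$ vanishes at both $\lambda$ and $\mu$. If $|\mathcal Z|=2$, it would be divisible by $w_0$. So $|\mathcal Z|=3$. Consequently $\omega_1,\omega_2\in J'$, $|E_1|=|E_3|$ and $|E_2|=|E_4|$.

\emph{Step 3: the linear forms in $J'$ are the multiples of $w'$.} Otherwise they span $\mu^\perp$, and $n=2k$ by (R2). The sizes of the five primitive collections add up to $2(n+3)$. So $4k+6\ge5(k+1)$, which gives $k=1$ and $n=2$, against our assumption.

\emph{Step 4: conclusion.} By Step 3, $\omega_1$ and $\omega_2$ are proportional. If $E_0$ were $B_2$ or $B_3$, one of them would be supported on $B_1\cup B_4$ and killed by $\gamma_2$, while the other would be positive on $\gamma_2$. Since $E_0$ meets $N$, it is therefore $B_4$ or $B_1$. The table of rays then gives $N=E_0$.

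By symmetry, the linear forms in $J$ are the multiples of a toric class $w$ of $X$ whose index, together with $N$, forms a non-face. So $E_1$ or $E_4$ consists of $w$ alone. Accordingly $E_3$ or $E_2$ consists of a single class $x$. Then $\omega_1$ or $\omega_2$ is a positive combination of $w$ and $x$, and hence so is $w'$. As $w,x$ are part of a basis of $\Lambda$, the coefficients are positive integers. Thus $\deg w'>\deg w$. By symmetry $\deg w>\deg w'$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that $X$ and $Y$ have the same Pontryagin classes. For $\rho\le2$ this is Theorem \ref{thm-cp}. For $n=2$ we have $p_1=c_1^2-2c_2$. Here $c_2$ is determined by the Euler number and by the orientation for which $c_1^2>0$, so the claim holds.

Let $\rho=3$ and $n\ge3$. If there are three primitive collections, apply Proposition \ref{prop-three}. If there are five, then $(*)$ fails by Lemma \ref{lem-surface}, so Lemma \ref{lem-vertex} applies.

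The Todd class is $e^{c_1/2}\widehat A$, and $\widehat A$ is a polynomial in the Pontryagin classes. So the Todd classes agree, and Theorem \ref{thm-cho} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \cite[Corollary C]{Cho}, the action on cohomology identifies $\Aut(X)/\Aut^0(X)$ with the group of graded ring automorphisms fixing the total Chern class. By Theorem \ref{main}, every graded ring automorphism fixing $c_1(X)$ belongs to that group.
\end{proof}

\end{document}
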